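# A Subquadratic Exponent for Matching Integer Programs with Additional Rows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study integer linear programs (ILPs) that turn into generalized matching problems when $h$ rows are deleted. These rows have entries of absolute value at most $\Delta$, while right-hand sides and variable bounds are encoded in binary. Lassota and Ligthart solve such programs in randomized time $\|c\|_\infty^{O(1)}(n\Delta)^{O(h^2)}$. Their quadratic exponent comes from a proximity bound, which they show to be tight.

We break this quadratic barrier with two results: (i) a deterministic algorithm that lists $(n\Delta)^{O(h^{3/2})}$ points, one of which lies within distance $(n\Delta)^{O(\sqrt h)}$ of an optimal solution; (ii) a randomized algorithm that solves the ILP in time $\|c\|_\infty^{O(1)}(n\Delta)^{O(h^{3/2})}$. Result (i) allows objectives encoded in binary and also applies when the matching matrix is replaced by any totally unimodular matrix. To obtain it, we use the half-integrality of the matching relaxation to guess the center of a polytope that depends on the unknown solution. The flatness theorem then shows that either the search ends at this center or a determinant potential drops by a factor $(n\Delta)^{\sqrt h}$. Result (ii) follows by solving an exact matching problem around each listed point.

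## 1 Introduction

We consider integer linear programs of the form
$$\min\{c^\top x \mid Wx=d,\ Mx=b,\ l\le x\le u,\ x\in\mathbb Z^n\},\tag{W}$$
where all data are integral, bounds may be infinite, and $W\in\{-\Delta,\dots,\Delta\}^{h\times n}$. In the main case of interest, every column of $M$ has $1$-norm at most $2$, which we write as $\|M\|_1\le2$. Without the rows of $W$, this is the generalized matching problem, which is solvable in polynomial time [14]. With them, ILP (W) covers integral minimum cost flows and $b$-matchings subject to $h$ additional equations or budgets.

Lassota and Ligthart [9] showed that ILP (W) with $\|M\|_1\le 2$ is W[1]-hard parameterized by $h$. Conditional on ETH, they also excluded a running time of $f(h)n^{o(h/\log h)}$. On the positive side, they gave a randomized algorithm with running time $\|c\|_\infty^{O(1)}(n\Delta)^{O(h^2)}$. Its last step, which builds on the algorithm of Mulmuley, Vazirani and Vazirani [11], can be stated as follows.

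**Theorem 1** (Section 5.2 in [9]). *If $\|M\|_1\le2$ and $\|u-l\|_\infty\le R$ for some $R\ge 1$, then ILP (W) can be solved by a randomized algorithm in time $\|c\|_\infty^{O(1)}(n\Delta R)^{O(h)}$.*

They apply Theorem 1 to a box of radius $R=(n\Delta)^{O(h)}$ around an optimal solution of the LP relaxation. They also construct instances in which all integral solutions are at distance $(n\Delta)^{\Omega(h)}$ from such a point. Hence, a better proximity bound cannot improve the exponent.

The same barrier arose for programs without a matching part. There, Eisenbrand and Weismantel [5] obtained the running time $(h\Delta)^{O(h^2)}$, and Rohwedder and Węgrzycki [13] asked whether it is optimal. The latter also gave an $(nh\Delta)^{O(h)}$ algorithm, and Chen, Mao and Zhang [3] recently removed the quadratic exponent from the bound of [5]. Jansen, Ohnesorge and Schumacher [8] obtain an exponent linear in $h$ for combinatorial $n$-fold programs. These results do not cover ILP (W). The rows of $M$ are unbounded in number and need not split into blocks, so treating them as ordinary rows moves their number into the exponent.

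### 1.1 Contributions

We show that the quadratic exponent is not necessary for ILP (W). Throughout, we assume $h\ge1$ and $n\Delta\ge2$, and running times omit a factor polynomial in the encoding length.

**Theorem 2.** *If $\|M\|_1\le2$, then ILP (W) can be solved by a randomized algorithm in time $\|c\|_\infty^{O(1)}(n\Delta)^{O(h^{3/2})}$.*

To our knowledge, this is the first subquadratic exponent even for integral flows with $h$ side constraints and capacities encoded in binary. Theorem 2 follows from a replacement for proximity, in which a list of centers takes the place of the single LP solution.

A *circuit* of a matrix is a nonzero integral kernel vector with minimal support and coprime entries. Let $c_\infty(M)$ be the largest absolute value of an entry of a circuit of $M$. We have $c_\infty(M)\le1$ if $M$ is totally unimodular and $c_\infty(M)\le2$ if $\|M\|_1\le2$ [2, Theorem 13].

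**Theorem 3.** *Suppose that $c_\infty(M)\le2$. A deterministic algorithm with running time $(n\Delta)^{O(h^{3/2})}$ computes a list $\mathcal X\subseteq\mathbb Z^n$ with the following property. If ILP (W) has an optimal solution, then some optimal solution is within $\infty$-norm distance $(n\Delta)^{O(\sqrt h)}$ of a point of $\mathcal X$.*

The objective in Theorem 3 may be encoded in binary. Thus, the randomization and the dependence on $\|c\|_\infty$ in Theorem 2 enter only through Theorem 1. Removing them amounts to the two open questions on exact matching raised in [9], which we do not resolve. Our exponent also remains above the lower bound.

Additional variables can be enumerated as in [9].

**Corollary 4.** *Consider an ILP with $N$ rows and columns in total and entries of absolute value at most $\Delta$. If deleting $p$ columns and $h$ rows leaves a generalized matching problem, then the ILP can be solved in randomized time $\|c\|_\infty^{O(1)}(N\Delta)^{O(h^{3/2}+ph+p^2)}$.*

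Our proof adapts several classical ideas. The dichotomy between finding a lattice point and finding a flat direction is due to Lenstra [10], and a step of this kind is also used in [3]. The rounding and exchange arguments follow Cook, Gerards, Schrijver and Tardos [4] and Hochbaum and Shanthikumar [7]. Our centers are piecewise linear versions of points on the central path of a logarithmic barrier.

## 2 Technical Overview

Fix an optimal solution $x^*$. We describe it approximately by a sequence of guesses, and the algorithm enumerates all such sequences.

The description has $O(\sqrt h)$ stages. At the start of a stage, the variables outside a set $J$ are known up to an error $t$. We also have a matrix $V$, consisting of $W$ and some added rows, for which $Vx^*$ is approximately known. The stage concerns the polytope
$$P=\{x \mid Mx=b,\ Vx=Vx^*,\ l\le x\le u,\ x_i=x_i^*\text{ for all }i\notin J\}.$$

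**Guessing a center.** The polytope $P$ is unknown, and the rows of $V$ can amplify the error $t$ by a factor $(n\Delta)^{\Omega(h)}$. Nevertheless, we can locate the minimizer of a separable convex barrier on $P$ with few guesses. After dualizing the rows of $V$, only $M$ remains, and $M$ amplifies errors by a factor $O(n)$. Half-integrality then gives a nearby minimizer on a grid of width $t$. This grid point is determined by its image under $V$, for which there are $(n\Delta)^{O(h)}$ candidates. See Section 4.

**Making progress.** Let $I\subseteq J$ consist of the variables that are far from their bounds at the center. The other variables of $J$ are known up to an error $(n\Delta)^{O(1)}t$, so the next stage can continue with $I$. We measure progress by a maximum subdeterminant $\mu$, which is initially $(n\Delta)^{O(h)}$.

Suppose that passing from $J$ to $I$ reduces $\mu$ by less than $G\approx(n\Delta)^{\sqrt h}$. Then we can move $x^*$ almost to the center while causing only a small error in $Vx$. If the variables of $I$ can repair this error, we obtain a better solution, which is impossible. Otherwise, the flatness theorem yields an integral row that is nearly a linear combination of the present rows. Adding it to $V$ reduces $\mu$ by a factor $G$. See Sections 3 and 5.

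The repair argument requires $t\ge G^2$, and $t$ grows by a polynomial factor in each of the $\log_G\mu$ stages. Our choice of $G$ balances these two effects.

## 3 A potential for the additional rows

We write $z\sqsubseteq v$ if $z_iv_i\ge0$ and $|z_i|\le|v_i|$ for all $i$. We use three standard results.

- **Conformal decomposition** [12]. Every real kernel vector $v$ of an integral matrix with $n$ columns is a positive combination of at most $n$ circuits that are sign-compatible with $v$.
- **Flatness** [1, Section VII.8]. If an $r$-dimensional convex body contains no point of a lattice of full rank, then some nonzero dual lattice vector varies by at most $r^{5/2}$ over the body.
- **Weight reduction** [6]. Given $c\in\mathbb Q^n$ and $N\in\mathbb N$, one can compute in polynomial time $\tilde c\in\mathbb Z^n$ with $\|\tilde c\|_\infty\le2^{4n^3}N^{n(n+2)}$ such that $\tilde c^\top z$ and $c^\top z$ have the same sign for all $z\in\mathbb Z^n$ with $\|z\|_1<N$.

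From now on, assume $c_\infty(M)\le2$ and remove dependent rows of $M$. For every column basis $B$, the entries of $M_B^{-1}M$ are zero or ratios of entries of circuits. Therefore,
$$M_B^{-1}M\text{ has all entries in }\tfrac12\mathbb Z\cap[-2,2].\tag{1}$$
Replacing the system $Mx=b$ by $2M_B^{-1}Mx=2M_B^{-1}b$, we may assume that $M$ has at most $n$ rows and integral entries of absolute value at most $4$.

For $J\subseteq[n]$, let $L_J$ be the lattice of all $z\in\mathbb Z^n$ that are supported on $J$ and satisfy $Mz=0$. We call $z\in L_J$ *short* if $\|z\|_\infty\le2n$. A basis of $L_J$ consisting of short vectors can be computed in polynomial time. Indeed, take circuits that form a basis of the span of $L_J$. The Hermite normal form gives a lattice basis whose members are combinations of these circuits with coefficients in $[0,1]$.

**Definition 5.** Let $V$ be an integral matrix with $n$ columns and let $r$ be the rank of the lattice $VL_J$. We define $\mu(J,V)$ as the largest index in $VL_J$ of a sublattice of rank $r$ generated by the images of $r$ short vectors of $L_J$. If $r=0$, then $\mu(J,V)=1$.

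The first lemma says that, when few determinants are lost by passing to a subset $I$, kernel vectors can be rounded up to an error that $I$ can produce.

**Lemma 6.** *Let $I\subseteq J$ and $\kappa=\mu(J,V)/\mu(I,V)$. Then $\kappa\ge1$. Moreover, every real vector $v$ supported on $J$ with $Mv=0$ and $Vv=0$ can be written as $v=v'+e$ such that*

1. *$v'\in L_J$, $\ v',e\sqsubseteq v$ and $\|e\|_\infty\le2n^2\kappa$;*
2. *$Vv'\in VL_I$;*
3. *$Vv'=Vf^0$ for a real vector $f^0$ in the span of $L_I$ with $\|f^0\|_\infty\le2n^4\kappa^2$.*

*Proof.* Let $\Gamma=VL_J$, let $\Gamma_0$ be the intersection of $\Gamma$ with the span of $VL_I$, and let $\iota=[\Gamma_0:VL_I]$. Identify $\Gamma/\Gamma_0$ with $\mathbb Z^r$ and write $\bar g$ for the class of $Vg$.

Let $q_1,\dots,q_s\in L_I$ attain $\mu(I,V)$. Suppose that $g_1,\dots,g_r\in L_J$ are short and have linearly independent classes. Then $Vq_1,\dots,Vq_s,Vg_1,\dots,Vg_r$ generate a sublattice of $\Gamma$ of index $\mu(I,V)\cdot\iota\cdot|\det(\bar g_1,\dots,\bar g_r)|$. Hence,
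$$\iota\cdot|\det(\bar g_1,\dots,\bar g_r)|\le\kappa.\tag{2}$$
Such vectors exist because short vectors generate $L_J$. In particular, $\kappa\ge\iota\ge1$.

Decompose $v=\sum_k\alpha_kz_k$ conformally into at most $n$ circuits of $M$. Then $\alpha$ is a nonnegative kernel vector of the matrix with columns $\bar z_k$, so it is a positive combination of at most $n$ nonnegative circuits of that matrix. Any independent set of these columns extends to a basis by classes of short vectors. By Cramer's rule and (2), the entries of these circuits are therefore at most $\kappa/\iota$.

Multiplying the circuits by $\iota$, we obtain $\alpha=\sum_j\theta_j\gamma^{(j)}$ with $\theta_j>0$, where each $\gamma^{(j)}$ is integral and
$$0\le\gamma^{(j)}_k\le\kappa,\qquad \sum_k\gamma^{(j)}_kVz_k\in VL_I.$$
Put $\alpha'=\sum_j\lfloor\theta_j\rfloor\gamma^{(j)}$, $\ v'=\sum_k\alpha'_kz_k$ and $e=v-v'$. Since $0\le\alpha'\le\alpha$ and $\|\alpha-\alpha'\|_1\le n^2\kappa$, the first two properties hold.

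For the third, fix a basis $Vq_1,\dots,Vq_s,Vg_1,\dots,Vg_r$ as above. Its index is at least $\mu(I,V)$. By Cramer's rule, the image of a short vector has coordinates of absolute value at most $\kappa$ in this basis. Thus, the coordinates of $Vv'=-Ve$ are bounded by $n^2\kappa^2$, and the last $r$ of them vanish. The corresponding combination of $q_1,\dots,q_s$ is the required $f^0$. ∎

The case $I=\emptyset$ has the following consequence:
$$\text{every circuit }g\text{ of }\tbinom MV\text{ supported on }J\text{ satisfies }\|g\|_\infty\le2n^2\mu(J,V).\tag{3}$$
Indeed, apply the lemma to $v=\theta g$ with $0<\theta<1$. This forces $v'=0$, and (3) follows as $\theta\to1$.

The second lemma shows that an almost dependent row reduces the potential.

**Lemma 7.** *Let $\pi\in\mathbb Z^n$ be nonzero on some $z\in L_I$ with $Vz=0$. Suppose that $\pi^\top z=\xi^\top Vz+\varepsilon^\top z$ for all $z\in L_I$, where $\xi$ and $\varepsilon$ are real vectors. If $V'$ arises from $V$ by appending $\pi^\top$, then*
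$$\mu(I,V')\le2n^2\|\varepsilon\|_1\cdot\mu(I,V).$$

*Proof.* Let $s$ be the rank of $VL_I$. Then $V'L_I$ has rank $s+1\le n$ and is contained in $VL_I\times\mathbb Z$. The index generated by $s+1$ short vectors is thus at most the absolute value of their determinant, taken in a basis of $VL_I\times\mathbb Z$. Subtracting a linear combination of the first $s$ rows turns the entries of the last row into numbers $\varepsilon^\top z$, each bounded by $2n\|\varepsilon\|_1$. Laplace expansion along this row gives the claim. ∎

## 4 Guessing a center

### 4.1 Preprocessing and states

Suppose that ILP (W) has an optimal solution, and compute an optimal solution $o$ of its LP relaxation. After removing dependent rows of $W$, we may assume $h\le n$. Set
$$H=100n\Delta,\qquad G=H^{\lceil\sqrt h\rceil},\qquad D=H^{3h+2}.$$
The image under $W$ of a short vector has entries bounded by $2n^2\Delta$. Hence, $\mu([n],W)\le(2hn^2\Delta)^h\le H^{3h}$.

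Let $x$ be an optimal integral solution and apply Lemma 6 to $v=x-o$ with $I=\emptyset$, $J=[n]$ and $V=W$. The point $o+v'$ is feasible for the relaxation, so $c^\top v'\ge0$. Thus, $x-v'=o+e$ is an optimal integral solution within distance $D$ of $o$. We tighten the bounds accordingly and obtain $\|u-l\|_\infty\le2D$.

Next, apply weight reduction with $N=2nD+1$ to $c+(\epsilon,\epsilon^2,\dots,\epsilon^n)$, where $\epsilon=1/(4D)$, and call the result $c$ again. Now $\log\|c\|_\infty\le H^{O(1)}$ and
$$c^\top z\ne0\quad\text{for all nonzero }z\in\mathbb Z^n\text{ with }\|z\|_\infty\le2D.\tag{4}$$
The new instance has a unique optimal solution $x^*$, which is also optimal for the original objective.

We fix bounds for the rows of $V$ in advance. Let $A_j=\Delta$ for $j\le h$ and $A_j=H+\sum_{i<j}A_i$ for $j>h$, so that $A_{h+k}\le2^kH$.

**Definition 8.** A *state* consists of a set $J\subseteq[n]$, an integral matrix $V$ obtained by appending $k\ge0$ rows to $W$, a vector $a$, an integer $t\ge H^5G^2$, and rational bounds $l,u$ contained in the preprocessed ones. It is *valid* if

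1. $l\le x^*\le u$, and $u_i-l_i\le t$ for all $i\notin J$;
2. every row $V_j$ satisfies $\|V_j\|_\infty\le A_j$ and $|V_jx^*-a_j|\le A_jt$;
3. $\mu(J,V)\le H^{3h}G^{-k}$.

Since $\mu\ge1$, a valid state has $k\le3\sqrt h$. Its matrix therefore has at most $4h$ rows, and
$$\textstyle\prod_{j\le h+k}A_j\le H^{O(h)}.\tag{5}$$
The initial state $J=[n]$, $V=W$, $a=d$, $t=H^5G^2$ is valid.

For the remainder of this section, fix a valid state and its polytope
$$P=\{x\in\mathbb R^n\mid Mx=b,\ Vx=Vx^*,\ l\le x\le u,\ x_i=x_i^*\text{ for all }i\notin J\}.$$
The algorithm knows the state, but it does not know $P$.

### 4.2 Centers

Choose $\tilde l,\tilde u\in o+2t\mathbb Z^n$ with $\tilde l_i<\tilde u_i$ and
$$l_i-2t\le\tilde l_i\le l_i,\qquad u_i\le\tilde u_i\le u_i+2t.$$
Divide $[\tilde l_i,\tilde u_i]$ into $N_i$ cells of length $2t$. Let $\phi_i$ be a continuous function whose slope on the $k$-th cell is
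$$\frac1{2t(N_i+1-k)}-\frac1{2tk},$$
extended linearly beyond both ends. The slopes increase with $k$, so $\phi_i$ is convex. For $\beta>0$, put
$$F_\beta(x)=\beta c^\top x+\sum_i\phi_i(x_i).$$
The *center* $x^\beta$ is the lexicographically smallest minimizer of $F_\beta$ on $P$. We measure distances from the center relative to its slack by
$$\rho_i^\beta=t+\min\{x_i^\beta-l_i,\ u_i-x_i^\beta\},\qquad\|v\|_\beta=\sum_{i\in J}|v_i|/\rho_i^\beta.$$

**Lemma 9.** *For every $\beta>0$, there is a vector $\bar c\in\mathbb R^n$ such that the following holds for all $v$ supported on $J$.*

1. *If $Mv=0$ and $Vv=0$, then $\beta c^\top v=\bar c^\top v$.*
2. *If $l\le x^\beta+v\le u$, then $\bar c^\top v\ge\frac14\|v\|_\beta-3n$.*
3. *If $i\in J$ and $l_i<x_i^\beta<u_i$, then $|\bar c_i|\le2/\rho_i^\beta$.*

*Proof.* Let $i\in J$, $s=x_i^\beta-l_i$ and $s'=u_i-x_i^\beta$. If the $k$-th cell contains $x_i^\beta$, then $\max\{s,2t\}\le2tk\le s+4t$. The same bounds hold for $s'$ and $N_i+1-k$. Hence, the negative of every subgradient of $\phi_i$ at $x_i^\beta$ has the form $\frac{\theta}{s+t}-\frac{\theta'}{s'+t}$ with $\theta,\theta'\in[\frac14,2]$.

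By the optimality conditions for $x^\beta$, the vector $\beta c$ agrees on $J$, up to a linear combination of the rows of $M$ and $V$, with a vector $\bar c$ of the form
$$\bar c_i=\frac{\theta}{s+t}-\frac{\theta'}{s'+t}+\nu_i.$$
Here, $\nu_i>0$ only if $s=0$, and $\nu_i<0$ only if $s'=0$. This gives the first and third property.

For the second, assume by symmetry that $s\le s'$, so that $\rho_i^\beta=s+t$. We have $-s\le v_i\le s'$ and $\nu_iv_i\ge0$. If $v_i\ge0$, then $\bar c_iv_i\ge v_i/(4\rho_i^\beta)-2$. If $v_i<0$, then $\bar c_iv_i\ge-2$ and $|v_i|/\rho_i^\beta\le1$. In both cases, $\bar c_iv_i\ge|v_i|/(4\rho_i^\beta)-3$. Summing over $J$ finishes the proof. ∎

Let $\mathcal B$ be a smallest set of consecutive powers of two that starts at or below $1/(2D\|c\|_1)$ and ends above $nD$. Then $|\mathcal B|\le H^{O(1)}$.

**Lemma 10.** *There is a $\beta\in\mathcal B$ such that $\|x^*-x^\beta\|_\beta\le H^2$ and, in addition, $\|x^*-x^\beta\|_\beta\ge25n$ or $x^\beta$ is a vertex of $P$.*

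*Proof.* Write $\zeta(\beta)=\|x^*-x^\beta\|_\beta$. For the smallest $\beta\in\mathcal B$, we have $\beta c^\top(x^*-x^\beta)\le1$. Lemma 9 gives $\zeta(\beta)\le16n$.

We now compare $\beta$ with $2\beta$. Lemma 9 at $\beta$ shows that $\beta c^\top(x^\beta-x^{2\beta})\le3n$. Lemma 9 at $2\beta$ then yields $\|x^\beta-x^{2\beta}\|_{2\beta}\le36n$. It follows that $\rho_i^\beta\le37n\rho_i^{2\beta}$ for all $i\in J$, and hence
$$\zeta(2\beta)\le37n\,\zeta(\beta)+36n.$$
If some $\beta\in\mathcal B$ has $\zeta(\beta)\ge25n$, then the first such value satisfies $\zeta(\beta)\le961n^2\le H^2$.

Otherwise, take the largest $\beta\in\mathcal B$. By (3) and (4), every circuit $g$ of $\binom MV$ supported on $J$ has $|c^\top g|\ge1$ and $\|g\|_1\le nD$. Thus, $c$ has a unique minimizer on $P$, which is a vertex. At every other point of $P$, conformal decomposition provides a feasible circuit direction $g$ with $c^\top g\le-1$. Since all slopes of the $\phi_i$ lie in $[-1,1]$ and $\beta>nD$, the function $F_\beta$ decreases in this direction. So $x^\beta$ is that vertex. ∎

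### 4.3 Locating a center on a grid

**Lemma 11.** *Given a valid state and $\beta\in\mathcal B$, one can compute in time $H^{O(h)}$ a set of points in $o+t\mathbb Z^n$ that contains a point $\tilde x$ with $\|\tilde x-x^\beta\|_\infty\le10nt$.*

*Proof.* Let $\tilde Q=\{x\mid Mx=b,\ \tilde l\le x\le\tilde u\}$. For an integral vector $w$, put
$$\tilde P_w=\{x\in\tilde Q\mid V(x-o)=tw\}.$$
The algorithm considers all $w$ with $|w_j-(a_j-V_jo)/t|\le H^2A_j$ for every row $j$. For each of them, it computes the lexicographically smallest minimizer of $F_\beta$ on $\tilde P_w$ and keeps it if it lies in $o+t\mathbb Z^n$. By (5), there are $H^{O(h)}$ choices of $w$. Each is handled by linear programming with one variable per cell, and there are $H^{O(h)}$ cells.

For the analysis, let $F(x)=F_\beta(x)+\sum_i\epsilon^ix_i$ with $\epsilon>0$ sufficiently small. On $P$, and on each of the finitely many nonempty $\tilde P_w$, the unique minimizer of $F$ is the lexicographically smallest minimizer of $F_\beta$.

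Let $Q\subseteq\tilde Q$ arise from $P$ by dropping the equations $Vx=Vx^*$. By LP duality, there is a vector $\lambda$ such that $x^\beta$ minimizes the separable convex function $\Phi(x)=F(x)-\lambda^\top Vx$ on $Q$. Viewing a fixed variable as one with equal bounds, each bound defining $Q$ differs by at most $4t$ from the corresponding bound of $\tilde Q$.

Let $\hat x$ be a minimizer of $\Phi$ on $\tilde Q$ that is closest to $x^\beta$ in the $1$-norm. Decompose $\hat x-x^\beta$ conformally into circuits of $M$. Suppose that a circuit $g$ has a coefficient greater than $4t$. Then $|\hat x_i-x_i^\beta|>4t$ on the support of $g$, so $x^\beta+\theta g\in Q$ for small $\theta>0$. Separable convexity gives
$$\Phi(x^\beta+\theta g)+\Phi(\hat x-\theta g)\le\Phi(x^\beta)+\Phi(\hat x).$$
Hence, $\hat x-\theta g$ is a closer minimizer on $\tilde Q$, a contradiction. We conclude that $\|\hat x-x^\beta\|_\infty\le8nt$.

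The function $\Phi$ is affine on a product of cells containing $\hat x$. Therefore, some vertex $\tilde x$ of the intersection of this box with $\{x\mid Mx=b\}$ also minimizes $\Phi$ on $\tilde Q$. The nonbasic coordinates of $\tilde x-o$ lie in $2t\mathbb Z$, so (1) implies $\tilde x\in o+t\mathbb Z^n$. Moreover, $\|\tilde x-x^\beta\|_\infty\le10nt$.

The vector $w=V(\tilde x-o)/t$ is integral. Since $\tilde x$ minimizes $\Phi$ on $\tilde Q$, it minimizes $F$ on $\tilde P_w$. Finally, $Vx^\beta=Vx^*$ gives $|V_j\tilde x-a_j|\le(10n^2+1)A_jt$. Thus, the algorithm considers $w$ and finds $\tilde x$. ∎

## 5 A subquadratic exponent

### 5.1 Reducing the potential

Fix a valid state, a value $\beta$ from Lemma 10 and a point $\tilde x$ from Lemma 11. Write $\rho_i=\rho_i^\beta$ and $v=x^*-x^\beta$. Define
$$I=\{i\in J\mid l_i+Ht\le\tilde x_i\le u_i-Ht\},\qquad K=\{z\in L_I\mid Vz=0\}.$$
For $i\in I$, the coordinate $x_i^\beta$ has distance at least $90t$ from both bounds. For $i\in J\setminus I$, we have $\rho_i\le2Ht$. As $\|v\|_\beta\le H^2$, this yields
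$$|v_i|\le2H^3t\quad\text{and}\quad|x_i^*-\tilde x_i|\le3H^3t\qquad\text{for all }i\in J\setminus I.\tag{6}$$

**Lemma 12.** *At least one of the following holds.*

- *(a) $K=\{0\}$.*
- *(b) $\mu(I,V)\le\mu(J,V)/G$.*
- *(c) There are $\pi\in\mathbb Z^n$ and $\varepsilon\in\mathbb R^n$, both supported on $I$, and real vectors $\eta,\xi$ with $0\le\xi_j<1$ for all $j$, such that $\pi$ does not vanish on $K$ and*
$$\pi_I=M_I^\top\eta+V_I^\top\xi+\varepsilon_I,\qquad\sum_{i\in I}\rho_i|\varepsilon_i|\le n^{5/2}.$$

*Here, the subscript $I$ selects the entries or columns indexed by $I$.*

*Proof.* If $x^\beta$ is a vertex of $P$, then (a) holds because no variable of $I$ is at a bound. So assume that $\|v\|_\beta\ge25n$ and that (a) and (b) both fail.

Apply Lemma 6 to $v$. Since $\kappa<G$ and $t\ge H^5G^2$, we obtain $v=v'+e$ and $f^0$ with $\|e\|_\infty\le t$ and $\|f^0\|_\infty\le t$. The solutions $f\in L_I$ of $Vf=Vv'$ form a nonempty coset of $K$, whose affine hull contains $f^0$. Let
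$$C=\{z\in\operatorname{span}K\mid|z_i|\le\rho_i/2\text{ for all }i\in I\}.$$

We claim that $f^0+C$ contains no point of this coset. Suppose that $f$ is such a point, and consider
$$x=x^*-v'+f=x^\beta+e+f.$$
This vector is integral and satisfies $Mx=b$ and $Vx=Vx^*$. For $i\notin I$, the coordinate $x_i$ lies between $x_i^\beta$ and $x_i^*$. For $i\in I$, we have $|e_i+f_i|\le2t+\rho_i/2$, which is at most the distance $\rho_i-t$ of $x_i^\beta$ from its bounds. Thus, $x$ is feasible for ILP (W).

We now apply Lemma 9. Since $|f_i|\le\rho_i$ on $I$, we have $\bar c^\top f\le2n$. Since $v'\sqsubseteq v$ and $\|v'\|_\beta\ge25n-\|e\|_\beta\ge24n$, we have $\bar c^\top v'\ge3n$. Consequently,
$$\beta c^\top(x-x^*)=\bar c^\top f-\bar c^\top v'<0.$$
This contradicts the optimality of $x^*$ and proves the claim.

By the flatness theorem, some nonzero vector of the dual lattice of $K$ varies by at most $n^{5/2}$ over $C$. The lattice $K$ is the intersection of $\mathbb Z^I$ with a subspace, so this functional is the restriction of some $\pi\in\mathbb Z^I$. By LP duality, its width over $C$ equals
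$$\min\Bigl\{\sum_{i\in I}\rho_i|\varepsilon_i|\Bigm|\pi_I=M_I^\top\eta+V_I^\top\xi+\varepsilon_I\Bigr\}.$$
Subtracting $V_I^\top\lfloor\xi\rfloor$ from $\pi_I$ does not change $\pi$ on $K$ and gives (c). ∎

**Lemma 13.** *From a valid state, one can compute in time $H^{O(h)}$ a set of successor states with parameter $t'=H^6t$. One of them is valid and has at least one of the following properties: its polytope $P$ equals $\{x^*\}$, or its potential is at most $\mu(J,V)/G$.*

*Proof.* Enumerate all $\beta\in\mathcal B$ and all points $\tilde x$ produced by Lemma 11. For each pair, compute $I$ and replace $J$ by $I$ and $t$ by $t'$. For every $i\in J\setminus I$, intersect $[l_i,u_i]$ with $[\tilde x_i-3H^3t,\tilde x_i+3H^3t]$. Output the resulting state.

For the correct pair, this state is valid by (6) and because $\mu(I,V)\le\mu(J,V)$. In case (a) of Lemma 12, its polytope is $\{x^*\}$. In case (b), its potential has dropped as required. To cover case (c), we also output states with one more row.

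*Constructing the row.* Enumerate all vectors $\tilde\xi$ whose $j$-th entry is a multiple of $1/(H^3A_j)$ in $[0,1]$. By (5), there are $H^{O(h)}$ of them. One of them satisfies $|\tilde\xi_j-\xi_j|\le1/(H^3A_j)$ for all $j$. Since $\|\varepsilon\|_1\le n^{5/2}/t$, every short $z\in L_I$ then satisfies
$$|\pi^\top z-\tilde\xi^\top Vz|\le4n\cdot\frac{2n^2}{H^3}+\frac{2n^{7/2}}t<\frac12.$$
Rounding thus recovers the values of $\pi$ on a short basis of $L_I$. By solving a system of linear Diophantine equations, we find an integral vector $\pi'$ that is supported on $I$ and takes these values. It agrees with $\pi$ on $L_I$.

The difference $\pi'_I-\pi_I$ lies in the row space of $M_I$. Hence, linear programming finds $\eta'$ with $\|\pi'_I-M_I^\top\eta'\|_\infty\le1+\sum_jA_j$, where $j$ ranges over the present rows. Subtract $M_I^\top\lfloor\eta'\rfloor$ from $\pi'_I$. This preserves the values on $L_I$ and gives
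$$\|\pi'\|_\infty\le1+4n+\sum_jA_j\le A,$$
where $A=H+\sum_jA_j$ is the bound prescribed for the new row. We append $\pi'^\top$ to $V$ and $\pi'^\top\tilde x$ to $a$. Guesses for which one of these steps fails are discarded.

*The potential.* By Lemma 7, the new potential is at most
$$\frac{2n^{9/2}}t\,\mu(I,V)\le\frac{\mu(J,V)}G.$$

*The value of the row.* Decompose $v$ conformally into circuits of $M$. Let $v^+$ be the sum of the terms supported on $I$, and let $v^-=v-v^+$. By (6), every term of $v^-$ has a coefficient of at most $2H^3t$. Therefore, $\|v^-\|_1\le4n^2H^3t\le H^5t$.

The vector $v^+$ lies in the span of $L_I$. It satisfies $Vv^+=-Vv^-$ and $|v_i^+|\le H^2\rho_i$. Thus,
$$|\pi'^\top v^+|=|-\xi^\top Vv^-+\varepsilon^\top v^+|\le AH^5t+n^{5/2}H^2.$$
Together with $|\pi'^\top v^-|\le AH^5t$ and $|\pi'^\top(x^\beta-\tilde x)|\le10n^2At$, this gives $|\pi'^\top(x^*-\tilde x)|\le AH^6t=At'$. The new state is valid. ∎

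### 5.2 The algorithms

*Proof of Theorem 3.* If the LP relaxation has no optimal solution, return the empty list. Otherwise, preprocess the instance as in Section 4.1. Starting from the initial state, apply the procedure of Lemma 13 recursively up to depth $\lfloor3\sqrt h\rfloor+1$. Discard states with more than $3\sqrt h$ added rows. At every remaining state, run the procedure of Lemma 11 for all $\beta\in\mathcal B$ and add the resulting points, rounded down, to $\mathcal X$.

Neither procedure needs to know whether a state is valid. Each state takes time $H^{O(h)}$ and has $H^{O(h)}$ successors. All computed centers lie in $o+\mathbb Z^n$ and the added rows are bounded by the $A_j$, so encoding lengths remain polynomial. The total running time is $H^{O(h^{3/2})}$.

For correctness, follow the valid successors provided by Lemma 13. The potential starts at no more than $H^{3h}$ and is always at least $1$. It can therefore drop by a factor $G$ at most $3\sqrt h$ times. Hence, within the depth limit, we reach a valid state with $P=\{x^*\}$. At this state, $x^\beta=x^*$ for every $\beta$, and
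$$t\le H^5G^2\cdot H^{6(3\sqrt h+1)}=H^{O(\sqrt h)}.$$
By Lemma 11, the list contains a point within distance $10nt+1=H^{O(\sqrt h)}$ of $x^*$. ∎

*Proof of Theorem 2.* If the LP relaxation is infeasible, so is the ILP. If it is unbounded, the ILP is unbounded precisely when it is feasible, which we decide by setting $c=0$. We may therefore assume that the relaxation has an optimal solution.

Compute $\mathcal X$ by Theorem 3, and let $R=(n\Delta)^{O(\sqrt h)}$ be the distance bound from its proof. For each point of $\mathcal X$, restrict the original instance to the box of radius $R$ around that point and apply Theorem 1. Return the best feasible solution found, or report infeasibility if there is none. Feasibility of a returned solution can be checked, so it suffices that the call on one box containing an optimal solution succeeds. The running time is
$$(n\Delta)^{O(h^{3/2})}\cdot\|c\|_\infty^{O(1)}(n\Delta R)^{O(h)}=\|c\|_\infty^{O(1)}(n\Delta)^{O(h^{3/2})}.$$
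∎

*Proof of Corollary 4.* The enumeration in [9, Section 5.2] fixes the $p$ additional variables and leaves $(N\Delta)^{O(p^2+ph)}$ instances of ILP (W) with the same $c$, $W$ and $M$. Solve each of them by Theorem 2 and return the best result. ∎

## 6 Concluding notes and open problems

We lowered the exponent for generalized matching with $h$ additional rows from $O(h^2)$ to $O(h^{3/2})$, although the underlying proximity bound is tight. The deterministic part of the argument uses only that the circuits of $M$ have entries bounded by $2$. For totally unimodular $M$, it thus also reduces the problem to $(n\Delta)^{O(h^{3/2})}$ instances with variable ranges $(n\Delta)^{O(\sqrt h)}$.

The main remaining question is whether the exponent can be made linear in $h$, as is possible without the matching part. A different choice of $G$ does not achieve this. A smaller value leads to more stages, each of which enlarges the error $t$ by a polynomial factor, while a larger value increases the initial error.

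It would also be interesting to treat the $p$ additional columns within the same stages, which might give the exponent $O((p+h)^{3/2})$ in Corollary 4. The obstacle is Lemma 11, whose half-integrality argument fails in the presence of these columns. Finally, by Theorem 3, a version of Theorem 1 that is deterministic, or that allows objectives encoded in binary, would immediately give the corresponding version of Theorem 2.
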